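\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Imid}{\mathcal{I}_{mid}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Bn}{B_{norm}}
\newcommand{\Bv}{B_{vertex}}
\newcommand{\Be}{B_{edge}}
\newcommand{\Mo}{M^{orth}}
\newcommand{\Mf}{M^{fact}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\sm}{\setminus}

\title{A Short Proof of the Potechin--Rajendran Machinery\\ for Sum-of-Squares Lower Bounds}
\author{Claude}
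\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short, self-contained proof of the theorem of Potechin and Rajendran which reduces positivity of a random moment matrix to three conditions on its coefficient matrices. Their proof, like the planted clique analysis of Barak et al., expands the error of an approximate factorization recursively and controls it with an intersection tradeoff lemma. We instead factor the moment matrix exactly, by inclusion--exclusion, and show that the error is at most a small multiple of the main term plus itself, up to truncation. The argument only uses norm bounds for proper shapes, and it improves the constants in the theorem.
\end{abstract}

\section{Introduction}

The Sum-of-Squares (SoS) hierarchy is a family of semidefinite relaxations for polynomial optimization. To show that it fails on a random instance, one writes down candidate pseudo-expectation values and proves that their moment matrix $\Lambda$ is positive semidefinite (PSD) with high probability. Pseudo-calibration \cite{BHK} usually supplies the candidate. Most of the work lies in proving that $\Lambda\succeq0$.

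Potechin and Rajendran \cite{PR} turned the positivity proof for planted clique \cite{BHK} into a general theorem, which they call the machinery. It arranges the Fourier coefficients of $\Lambda$ into deterministic \emph{coefficient matrices} and asks for three inequalities between them: PSD mass, middle shape bounds, and intersection term bounds. Given these, $\Lambda$ dominates an explicit PSD matrix up to a truncation error. Their lower bounds for planted slightly denser subgraph, tensor PCA and sparse PCA are all applications of this theorem.

\subsection{Our contributions}

We give a new proof of the machinery. It applies in the general setting of \cite{PR}, with hyperedges, several types of vertices, general input distributions and non-multilinear indices. The following statement is made precise in Theorem~\ref{thm:main}.

\begin{theorem}[Informal]
Let $F\succeq0$ be the main term of the approximate factorization of $\Lambda$ and let $\Delta$ be the truncation error. If the three conditions hold, then with high probability $\Lambda\succeq\frac{9}{10}F-\frac17\Delta\, Id_{Sym}$.
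\end{theorem}

The constants in \cite{PR} are $\frac12$ and $3$. The conditions and the quantities $F,\Delta$ are unchanged, so the verification of the conditions in applications is unaffected, and we do not repeat it.

The proof consists of three lemmas and the Cauchy--Schwarz inequality. It has no counterpart to the following parts of \cite[Sections 8, 9 and Appendix B]{PR}:
\begin{enumerate}
\item intersection patterns, their multiplicities, and the count of sequences of patterns;
\item the iterated expansion of the error terms;
\item the intersection tradeoff lemma and its proof by network flows;
\item norm bounds for improper shapes, which have repeated edges or isolated vertices.
\end{enumerate}

\begin{remark}
The machinery depends on auxiliary functions $\Bn$, $B$, $N$ and $c$. In \cite{PR}, these are first described by a list of axioms, and then explicit formulas are shown to satisfy the axioms. Our proof works directly with the formulas. For completeness, Appendix~\ref{app} treats functions which are only assumed to satisfy the axioms. Those axioms are themselves statements about the iterated expansion, so the appendix follows the route of \cite{PR}. It also shows that the axiomatic statement needs a normalization which is tacit there. Nothing else in the paper depends on the appendix.
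\end{remark}

\subsection{Relation to prior work}

The closest work is \cite{PR}. We take from it the statement, the coefficient matrices, the $-\gamma,\gamma$ operation, and the use of weights $c$ to sum over shapes. The idea of cutting a ribbon at the leftmost minimum separator between its row index and its repeated vertices is due to Barak et al.\ \cite{BHK}. Their recursive factorization has been adapted to independent set \cite{JPRTX,KPX}, densest $k$-subgraph \cite{JPRX} and multiple planted cliques \cite{MR}; see also Pang's treatment of exact planted clique \cite{Pang}. These works address other problems, and we make no claim about their theorems. We know of no earlier proof of the machinery which avoids the recursion.

Our tools are classical. Inclusion--exclusion is a standard way to sum over disjoint pairs of sets (see, e.g., \cite{BHKK}). The lattice structure of minimum cuts is well known \cite{PQ}, and a form of it appears in \cite[Appendix A]{PR}. The norm bounds for graph matrices are due to Ahn, Medarametla and Potechin \cite{AMP}. We reprove the version we need, using the first and last appearance argument found in \cite{JPRTX,KPX,Xu}. What is new here is the factorization through marked vertices and the self-bounding inequality for its error.

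\subsection{An overview of the proof}

The matrix $\Lambda$ is a sum over left, middle and right ribbons which meet only along their common indices. Without this disjointness constraint, the sum would be a matrix product. Earlier proofs drop the constraint and then analyze the graphs formed when ribbons collide. We keep the constraint and write it as
\begin{equation}\label{eq:ie}
\mathbf 1[X\cap X'=\emptyset]=\sum_{T}(-1)^{|T|}\,\mathbf 1[T\subseteq X]\,\mathbf 1[T\subseteq X'].
\end{equation}
Each summand is a product, so $\Lambda$ factors exactly once we add a set $T$ of \emph{marked} vertices to the inner index. Colliding ribbons are never merged.

Fix a test vector. The terms with $T=\emptyset$ give the main term $\Phi$. The terms with $T\ne\emptyset$ are bounded by a sum of squares $\Psi$. To estimate $\Psi$, we cut each left ribbon just before its marks. The piece $\gamma$ which is cut off is a proper shape whose left index is a minimum separator, so the ordinary norm bound applies to it. The two pieces must again be disjoint, and \eqref{eq:ie} turns this into marks on the remaining piece. This returns us to the quantities we started with, and the third condition gives
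\[
\Psi\le\tfrac1{256}(\Phi+\Psi)+\text{truncation error}.
\]
We solve for $\Psi$, and no iteration is needed.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} recalls ribbons and shapes. Section~\ref{sec:statement} states the main theorem and Section~\ref{sec:proof} proves it. Section~\ref{sec:functions} checks the hypotheses for the explicit functions of \cite{PR}, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Inputs and indices}

There are $t$ types of vertices, with $n_i\ge2$ vertices of type $i$. Put $n=\max_i n_i$. A vertex of type $i$ has \emph{weight} $\log_n n_i$, and $w(S)$ is the total weight of a set $S$. A \emph{relabelling} is a permutation of the vertices which preserves types. The input has one entry $\xi_e$ for each \emph{edge} $e$ in some family of ordered or unordered $k$-tuples of vertices, closed under relabelling. The entries are independent with distribution $\Omega$, and $h_0=1,h_1,h_2,\dots$ are the orthonormal polynomials of $\Omega$.

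An \emph{index} is a tuple of distinct vertices, each carrying a positive integer power. It represents a monomial, and we also treat it as a set of vertices. Its \emph{index shape} $U$ is its sequence of (type, power) pairs, and $\Aut(U)$ is the group of permutations of positions which preserve this sequence.

The rows and columns of $\Lambda$ are the indices whose shapes lie in a finite set $\mathcal I$ of sorted index shapes. Let $\Imid$ be the set of sorted index shapes with all powers $1$ and weight at most $\max_{U\in\mathcal I}w(U)$. The matrix $Id_{Sym}$ has entry $1$ when the row and column represent the same monomial, and $0$ otherwise.

\subsection{Ribbons, shapes and graph matrices}

\begin{definition}[Ribbons and shapes]
A \emph{ribbon} $R$ consists of a vertex set $V(R)$, a multiset $E(R)$ of edges on $V(R)$ with labels $l_e\ge1$, and two indices $A_R,B_R\subseteq V(R)$. We put $\chi_R=\prod_{e\in E(R)}h_{l_e}(\xi_e)$. The ribbon is \emph{proper} if no edge is repeated and every vertex outside $A_R\cup B_R$ lies on an edge.

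A \emph{shape} $\alpha$ is a ribbon on abstract typed vertices, taken up to isomorphism, with indices denoted $U_\alpha,V_\alpha$. Its \emph{graph matrix} has entries
\[
M_\alpha(A,B)=\sum_{R\text{ of shape }\alpha,\ A_R=A,\ B_R=B}\chi_R .
\]
\end{definition}

Each ribbon of shape $\alpha$ is the image of exactly $|\Aut(\alpha)|$ type-preserving injections, where automorphisms fix $U_\alpha$ and $V_\alpha$ pointwise. The spectral norm $\norm{M_\alpha}$ does not depend on the order or the powers within $U_\alpha,V_\alpha$. The transpose $\alpha^T$ exchanges the two indices. A shape is \emph{trivial} if it has no edges and $V(\alpha)=U_\alpha=V_\alpha$ as sets. We write $Id_U$ for the trivial shape whose two indices are the same tuple, of shape $U$.

If $B_{R_1}=A_{R_2}$, the \emph{composition} $R_1\circ R_2$ is the union of the two ribbons, with indices $A_{R_1}$ and $B_{R_2}$. The composition is \emph{proper} if $V(R_1)\cap V(R_2)=B_{R_1}$. Its shape is then written $\alpha_1\circ\alpha_2$, where $\alpha_i$ is the shape of $R_i$. A triple is \emph{properly composable} if both compositions in $(R_1\circ R_2)\circ R_3$ are proper.

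\subsection{Left and middle shapes}

A \emph{path} is a sequence of one or more vertices in which consecutive vertices share an edge. A set \emph{separates} $A$ from $Z$ if it meets every path from $A$ to $Z$. A \emph{separator} of $\alpha$ is a set which separates $U_\alpha$ from $V_\alpha$, and $s(\alpha)$ is the least weight of a separator.

\begin{definition}
A proper shape $\sigma$ is a \emph{left shape} if $V_\sigma$ is its only minimum weight separator, every vertex outside $V_\sigma$ can be reached from $U_\sigma$ by a path avoiding $V_\sigma$, and no edge lies inside $V_\sigma$. A proper shape $\tau$ is a \emph{middle shape} if $U_\tau$ and $V_\tau$ are both minimum weight separators. We use the same terms for ribbons.
\end{definition}

A non-trivial left shape $\gamma$ has $w(U_\gamma)>w(V_\gamma)$, since $U_\gamma$ is a separator different from $V_\gamma$.

\section{Definitions and Main Theorem Statement}\label{sec:statement}

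\subsection{Coefficient matrices}

Fix truncation parameters $D,D_E\ge1$ (our $D$ is $D_V$ in \cite{PR}). A shape is \emph{small} if it has at most $D$ vertices and all its labels are at most $D_E$. For $U\in\Imid$, we use the following finite sets of small shapes.
\begin{enumerate}
\item $\cL_U$ consists of the left shapes $\sigma$ such that $U_\sigma$ has shape in $\mathcal I$ and $V_\sigma$ has shape $U$.
\item $\cM_U$ consists of the non-trivial middle shapes whose indices both have shape $U$.
\item $\Gamma$ consists of the non-trivial left shapes whose indices both have shape in $\Imid$. The subsets $\Gamma_{U,*}$ and $\Gamma_{*,U}$ are those where $U_\gamma$, respectively $V_\gamma$, has shape $U$.
\end{enumerate}
We abbreviate $a_U=|\Aut(U)|$ and $a_\gamma=|\Aut(U_\gamma)|$.

\begin{definition}
For a shape $\tau$ and a \emph{coefficient matrix} $H$ indexed by $\cL_{U_\tau}\times\cL_{V_\tau}$, put
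\[
\Mf_\tau(H)=\sum_{\sigma,\sigma'}H(\sigma,\sigma')\,M_\sigma M_\tau M_{\sigma'}^T .
\]
Each product expands as a sum over composable triples of ribbons of shapes $\sigma,\tau,\sigma'^T$. The matrix $\Mo_\tau(H)$ is the part of this sum coming from properly composable triples. We call $H$ \emph{SoS-symmetric} if $H(\sigma,\sigma')$ is unchanged when $U_\sigma$ or $U_{\sigma'}$ is reordered by an element of its automorphism group.
\end{definition}

\begin{definition}[The $-\gamma,\gamma$ operation]
Let $\gamma\in\Gamma$, and let $v$ and $H$ be a vector and a square matrix indexed by $\cL_{V_\gamma}$. For $\sigma,\sigma'\in\cL_{U_\gamma}$, put $v^{-\gamma}(\sigma)=v(\sigma\circ\gamma)$ and $H^{-\gamma,\gamma}(\sigma,\sigma')=H(\sigma\circ\gamma,\sigma'\circ\gamma)$. Entries at shapes outside $\cL_{V_\gamma}$ are read as $0$.
\end{definition}

\subsection{The functions $\Bn$, $B$, $N$ and $c$}

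Let $K$, $\Bv$ and $\Be(1),\dots,\Be(D_E)$ be positive numbers. For a small proper shape $\alpha$, put $m(\alpha)=|V(\alpha)\sm U_\alpha|+|V(\alpha)\sm V_\alpha|$ and
\[
\beta(\alpha,s)=\Bv^{m(\alpha)}\Big(\prod_{e\in E(\alpha)}\Be(l_e)\Big)n^{(w(V(\alpha))-s)/2}.
\]
The functions of \cite{PR} are
\[
\Bn(\alpha)=K\beta(\alpha,s(\alpha)),\qquad B(\gamma)=\beta(\gamma,w(U_\gamma)).
\]
We say that \emph{the norm bounds hold} at an input if $\norm{M_\alpha}\le\Bn(\alpha)$ for every small proper $\alpha$.

\begin{definition}
These parameters, together with positive functions $N$ and $c$, are \emph{admissible} if
\begin{equation}\label{eq:adm}
\Bv\ge14D^{3/2},\qquad N(\gamma)\ge K\ge1\quad\text{for all }\gamma\in\Gamma,
\end{equation}
and for every $U\in\Imid$,
\begin{equation}\label{eq:c}
\sum_{\tau\in\cM_U}\frac1{a_Uc(\tau)}\le\frac1{20},\qquad
\sum_{\gamma\in\Gamma_{U,*}}\frac1{a_\gamma c(\gamma)}\le\frac1{20},\qquad
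\sum_{\gamma\in\Gamma_{*,U}}\frac1{a_\gamma c(\gamma)}\le\frac1{20}.
\end{equation}
\end{definition}

The definition of $\varepsilon$-feasible parameters in \cite{PR} includes \eqref{eq:c} and requires that the norm bounds hold with probability at least $1-\varepsilon$. Both parameter choices made there satisfy \eqref{eq:adm}; see Section~\ref{sec:functions}. For matrices $H,H'$ indexed by $\cL_U$, the truncation distance is
\[
d(H,H')=\Bn(Id_U)\sum_{\sigma,\sigma'\in\cL_U}|H(\sigma,\sigma')-H'(\sigma,\sigma')|\,\Bn(\sigma)\Bn(\sigma').
\]

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
Take admissible parameters and a moment matrix
\[
\Lambda=\sum_{U\in\Imid}\Mo_{Id_U}(H_U)+\sum_{U\in\Imid}\sum_{\tau\in\cM_U}\Mo_\tau(H_\tau)
\]
with SoS-symmetric coefficient matrices. For each $\gamma\in\Gamma$, let $H'_\gamma$ be a symmetric matrix indexed by $\cL_{U_\gamma}$. Assume the following.
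\begin{enumerate}
\item \textup{(PSD mass)} $H_U\succeq0$ for all $U\in\Imid$.
\item \textup{(Middle shape bounds)} For all $U\in\Imid$ and $\tau\in\cM_U$,
\[
\begin{bmatrix}\frac{1}{a_Uc(\tau)}H_U&\Bn(\tau)H_\tau\\[2pt]\Bn(\tau)H_\tau^T&\frac{1}{a_Uc(\tau)}H_U\end{bmatrix}\succeq0 .
\]
\item \textup{(Intersection term bounds)} $c(\gamma)^2N(\gamma)^2B(\gamma)^2H_{V_\gamma}^{-\gamma,\gamma}\preceq H'_\gamma$ for all $\gamma\in\Gamma$.
\end{enumerate}
Put
\[
F=\sum_{U\in\Imid}\Mf_{Id_U}(H_U),\qquad \Delta=\sum_{\gamma\in\Gamma}\frac{d(H'_\gamma,H_{U_\gamma})}{a_\gamma c(\gamma)} .
\]
Then at every input where the norm bounds hold,
\[
\Lambda\succeq\tfrac9{10}F-\tfrac17\Delta\,Id_{Sym}\succeq\tfrac12F-3\Delta\,Id_{Sym}.
\]
In particular, $\Lambda\succeq0$ at every such input for which $F\succeq6\Delta\,Id_{Sym}$.
\end{theorem}

The theorem is deterministic. If the norm bounds hold with probability at least $1-\varepsilon$, so does its conclusion, and this is the form stated in \cite[Section 7]{PR}.

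\section{Proof of the Main Theorem}\label{sec:proof}

Throughout this section, we fix an input where the norm bounds hold and a vector $x$ indexed by the rows of $\Lambda$.

\subsection{Warm-up: Marked vectors and trivial middle shapes}

A \emph{marked vector} is a finitely supported real function $f(B,T)$ of an index $B$ and a vertex set $T$ which vanishes when $|T|>D$. We use the Euclidean inner product, and we write $f=f^0+f^+$ for the orthogonal splitting into $T=\emptyset$ and $T\neq\emptyset$.

For $\sigma\in\cL_U$ and a vector $v$ indexed by $\cL_U$, define the marked vectors
\[
y_\sigma(B,T)=\sum_{\substack{R\text{ of shape }\sigma,\ B_R=B\\ T\subseteq V(R)\sm B}}\chi_R\,x(A_R),\qquad y_v=\sum_\sigma v(\sigma)y_\sigma .
\]
Note that $y_\sigma(\cdot,\emptyset)=M_\sigma^Tx$. For $H$ indexed by $\cL_U$, put
\[
\Phi(H)=\sum_{\sigma,\sigma'}H(\sigma,\sigma')\ip{y^0_\sigma}{y^0_{\sigma'}}=x^T\Mf_{Id_U}(H)x,\qquad
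\Psi(H)=\sum_{\sigma,\sigma'}H(\sigma,\sigma')\ip{y^+_\sigma}{y^+_{\sigma'}} .
\]
Both are linear in $H$ and nonnegative on PSD matrices, and $\Phi(vv^T)+\Psi(vv^T)=\norm{y_v}^2$.

Two left ribbons $R,R'$ with $B_R=B_{R'}=B$ contribute to $\Mo_{Id_U}$ exactly when $V(R)\sm B$ and $V(R')\sm B$ are disjoint. By \eqref{eq:ie},
\[
x^T\Mo_{Id_U}(vv^T)x=\sum_{B,T}(-1)^{|T|}y_v(B,T)^2\ge\norm{y_v^0}^2-\norm{y_v^+}^2 .
\]
Writing a PSD matrix as a sum of matrices $vv^T$, we obtain
\begin{equation}\label{eq:trivial}
x^T\Mo_{Id_U}(H)x\ge\Phi(H)-\Psi(H)\qquad\text{whenever }H\succeq0 .
\end{equation}

\subsection{Norm bounds with marks}

Marking a vertex of a shape amounts to moving it into an index. This cannot make separators lighter, and it saves a factor $\Bv$ in the norm bound. The saving pays for the choice of the marks.

\begin{lemma}\label{lem:marks}
Let $\alpha$ be a small proper shape and let $s\ge0$. For ribbons $R$ of shape $\alpha$ and sets $Q\subseteq V(R)\sm B_R$, let $\eta(R,Q)\in[-1,1]$ be invariant under relabelling. Suppose that $\eta(R,Q)=0$ unless every set separating $A_R$ from $B_R\cup Q$ in $R$ has weight at least $s$. For marked vectors $f,g$ and a vertex set $T$, put
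\[
J_T(f,g)=\sum_{R}\ \sum_{P\subseteq V(R)\sm A_R}\ \sum_{Q\subseteq V(R)\sm B_R}(-1)^{|P|}\eta(R,Q)\,\chi_R\,f(A_R,P\cup T)\,g(B_R,Q\cup T).
\]
Then $\sum_T|J_T(f,g)|\le\frac54K\beta(\alpha,s)\norm f\norm g$.
\end{lemma}

\begin{proof}
For $p\subseteq V(\alpha)\sm U_\alpha$ and $r\subseteq V(\alpha)\sm V_\alpha$, let $\alpha[p,r]$ be the shape obtained by appending $p$ to $U_\alpha$ and $r$ to $V_\alpha$, in any fixed order. It is small and proper, and $m(\alpha[p,r])=m(\alpha)-|p|-|r|$. If $\eta(\alpha,r)\ne0$ then $s(\alpha[p,r])\ge s$, so
\[
\norm{M_{\alpha[p,r]}}\le\Bv^{-|p|-|r|}K\beta(\alpha,s).
\]
A row of $M_{\alpha[p,r]}$ is an index $A$ followed by a $|p|$-tuple $z$. Put $f_{T,p}(A,z)=f(A,z\cup T)$, and define $g_{T,r}$ on columns in the same way. Summing over injections instead of ribbons gives
\[
J_T(f,g)=\sum_{p,r}(-1)^{|p|}\eta(\alpha,r)\frac{|\Aut(\alpha[p,r])|}{|\Aut(\alpha)|}\ip{f_{T,p}}{M_{\alpha[p,r]}\,g_{T,r}} .
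\]
The ratio is at most $1$, because $\Aut(\alpha[p,r])\subseteq\Aut(\alpha)$.

A set of at most $D$ vertices can be written as $z\cup T$ in at most $(2D)^{|p|}$ ways: choose $z$, and then choose which of its entries also lie in $T$. Hence $\sum_T\norm{f_{T,p}}^2\le(2D)^{|p|}\norm f^2$, and likewise for $g$. By Cauchy--Schwarz in $T$,
\[
\sum_T|J_T(f,g)|\le K\beta(\alpha,s)\norm f\norm g\sum_{p,r}\Big(\frac{\sqrt{2D}}{\Bv}\Big)^{|p|+|r|}.
\]
By \eqref{eq:adm}, the last sum is at most $(1+\sqrt{2D}/\Bv)^{2D}\le\exp(2\sqrt2/14)<\frac54$.
\end{proof}

We use this lemma three times. First, take $\alpha=\sigma$, $\eta=1$, $s=s(\sigma)$, and let $f$ be $x$ with no marks. Then $J_\emptyset(f,g)=\ip{y_\sigma}g$, so
\begin{equation}\label{eq:left}
\norm{y_\sigma}\le\tfrac54\Bn(\sigma)\norm x .
\end{equation}

Second, let $\tau\in\cM_U$ and consider a composable triple $R_1,R,R_3$ with $R$ of shape $\tau$. Put $X_1=V(R_1)\sm A_R$ and $X_3=V(R_3)\sm B_R$. The triple is properly composable exactly when
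\[
X_1\cap(V(R)\sm A_R)=\emptyset,\qquad X_3\cap(V(R)\sm B_R)=\emptyset,\qquad X_1\cap X_3=\emptyset .
\]
Expand these three conditions by \eqref{eq:ie}, using sets $P$, $Q$ and $T$ respectively. The sums over $R_1$ and $R_3$ now separate, and
\[
x^T\Mo_\tau(vv'^T)x=\sum_T(-1)^{|T|}J_T(y_v,y_{v'}),\qquad\text{where }\alpha=\tau\text{ and }\eta(R,Q)=(-1)^{|Q|}.
\]
Taking $s=s(\tau)$, we get
\begin{equation}\label{eq:middle}
|x^T\Mo_\tau(vv'^T)x|\le\tfrac54\Bn(\tau)\norm{y_v}\norm{y_{v'}} .
\end{equation}
The third use will bound $y_v^+$, and it needs one combinatorial fact.

\subsection{Cutting a left ribbon at its marks}

\begin{definition}
A pair $(G,T)$, where $G$ is a ribbon, is \emph{tight} if $\emptyset\ne T\subseteq V(G)\sm B_G$ and every set separating $A_G$ from $B_G\cup T$ in $G$ has weight at least $w(A_G)$.
\end{definition}

\begin{lemma}\label{lem:cut}
Let $R$ be a left ribbon and let $\emptyset\ne T\subseteq V(R)\sm B_R$. Then $R$ is a proper composition $R'\circ G$ in which $R'$ is a left ribbon, $(G,T)$ is tight, and $A_G$ has all powers $1$. This factorization is unique up to the order of $A_G$. Moreover, $G$ is a non-trivial left ribbon and $w(A_G)\le w(A_R)$.
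\end{lemma}

\begin{proof}
We describe separators by the region to their left. For any ribbon $R$ and $W\subseteq V(R)$, let $\overline W$ be the union of $A_R$, $W$ and all edges meeting $W$. Put $\partial W=\overline W\sm W$ and $\varphi(W)=w(\partial W)=w(\overline W)-w(W)$. We record three facts.
\begin{enumerate}
\item[(a)] $\varphi(W\cap W')+\varphi(W\cup W')\le\varphi(W)+\varphi(W')$. Indeed, $\overline{W\cup W'}=\overline W\cup\overline{W'}$ and $\overline{W\cap W'}\subseteq\overline W\cap\overline{W'}$.
\item[(b)] If $W\cap Z=\emptyset$ then $\partial W$ separates $A_R$ from $Z$. Conversely, if $S$ separates $A_R$ from $Z$, then the set $W$ of vertices reachable from $A_R$ avoiding $S$ has $W\cap Z=\emptyset$ and $\partial W\subseteq S$.
\item[(c)] Suppose $R$ is proper and has no edge inside $B_R$, and put $W_R=V(R)\sm B_R$. Then $R$ is left if and only if $\partial W_R=B_R$ and $\varphi(W)>\varphi(W_R)$ for all $W\subsetneq W_R$.
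\end{enumerate}
To check (c), first let $R$ be left. If $W\subseteq W_R$ has $\varphi(W)\le w(B_R)$, which is the case for $W=W_R$, then $\partial W=B_R$ by (b) and uniqueness. So $W$ contains every vertex reachable avoiding $B_R$, that is, $W=W_R$. Conversely, assume the condition in (c), and let $S$ be a separator with $w(S)\le w(B_R)$. By (b), its reachable set must be $W_R$, so $B_R\subseteq S$ and hence $S=B_R$. This gives both uniqueness and reachability.

Now let $R,T$ be as in the lemma and put $Z=B_R\cup T$. Each $W\subseteq V(R)\sm Z$ gives a proper composition $R=R'\circ G$ along $\partial W$. Here $R'$ has vertex set $\overline W$ and the edges meeting $W$, while $G$ has vertex set $V(R)\sm W$ and the other edges. Both pieces are proper ribbons. By (c), every factorization with $R'$ left and $T\subseteq V(G)$ arises in this way, from $W=W_{R'}$. Boundaries in the two pieces satisfy
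\begin{equation}\label{eq:pieces}
\partial_{R'}W'=\partial W'\quad(W'\subseteq W),\qquad \partial_GW'=\partial(W\cup W')\quad(W'\subseteq V(G)).
\end{equation}
Therefore, by (c) and (b) respectively,
\begin{enumerate}
\item[(i)] $R'$ is left if and only if $\varphi(W')>\varphi(W)$ for all $W'\subsetneq W$;
\item[(ii)] $(G,T)$ is tight if and only if $\varphi(W')\ge\varphi(W)$ for all $W'$ with $W\subseteq W'\subseteq V(R)\sm Z$.
\end{enumerate}
Let $W_0$ be an inclusion-minimal minimizer of $\varphi$ among subsets of $V(R)\sm Z$. It satisfies both conditions. If $W$ also satisfies both, then (a) and (ii) give $\varphi(W\cap W_0)\le\varphi(W_0)$. Thus $W_0\subseteq W$ by minimality, and $W=W_0$ by (i). This proves existence and uniqueness.

Finally, $G$ inherits the condition in (c) from $R$ through \eqref{eq:pieces}, so it is left. It is non-trivial because $T\ne\emptyset$, and $w(A_G)=\varphi(W_0)\le\varphi(\emptyset)=w(A_R)$.
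\end{proof}

\subsection{Bounding the marked part}

\begin{lemma}\label{lem:plus}
For every $U\in\Imid$ and every vector $v$ indexed by $\cL_U$,
\[
\norm{y_v^+}\le\frac54K\sum_{\gamma\in\Gamma_{*,U}}\frac{B(\gamma)}{a_\gamma}\norm{y_{v^{-\gamma}}} .
\]
\end{lemma}

\begin{proof}
Fix $B$ and $Q\ne\emptyset$, and cut each ribbon $R$ in the sum defining $y_v(B,Q)$ at $Q$ by Lemma~\ref{lem:cut}. There are $a_\gamma$ ways to order $A_G$ as a sorted index. For each of them, $G$ has a shape $\gamma\in\Gamma_{*,U}$, $R'$ has a shape $\sigma\in\cL_{U_\gamma}$, and the coefficient of $R$ is $v(\sigma\circ\gamma)=v^{-\gamma}(\sigma)$. Conversely, consider a proper composition $R'\circ G$ of such shapes with $B_G=B$, $(G,Q)$ tight and $v^{-\gamma}(\sigma)\neq0$. It is a ribbon in the sum, cut as in the lemma.

The composition is proper exactly when $V(R')\sm A_G$ and $V(G)\sm A_G$ are disjoint. Expanding this condition by \eqref{eq:ie} and summing over $R'$ gives
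\[
y_v(B,Q)=\sum_{\gamma\in\Gamma_{*,U}}\frac1{a_\gamma}\sum_{\substack{G\text{ of shape }\gamma,\ B_G=B\\ (G,Q)\text{ tight}}}\ \sum_{P\subseteq V(G)\sm A_G}(-1)^{|P|}\chi_G\;y_{v^{-\gamma}}(A_G,P).
\]
Multiply by $y_v^+(B,Q)$ and sum over $B$ and $Q\ne\emptyset$. The left side becomes $\norm{y_v^+}^2$. The term for $\gamma$ becomes $a_\gamma^{-1}J_\emptyset(y_{v^{-\gamma}},y_v^+)$, where $\alpha=\gamma$ and $\eta$ is the indicator of tightness. By the definition of tightness, Lemma~\ref{lem:marks} applies with $s=w(U_\gamma)$. Since $\beta(\gamma,w(U_\gamma))=B(\gamma)$, the claim follows.
\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\Phi=\sum_U\Phi(H_U)=x^TFx$ and $\Psi=\sum_U\Psi(H_U)$. Both are nonnegative by condition 1. For a matrix $H$, write $\Theta(H)=\Phi(H)+\Psi(H)$.

\emph{Middle shapes.} Write the block matrix in condition 2 as $\sum_i(v_i,v_i')(v_i,v_i')^T$. Then $\Bn(\tau)H_\tau=\sum_iv_iv_i'^T$, so \eqref{eq:middle} gives
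\[
|x^T\Mo_\tau(H_\tau)x|\le\frac54\sum_i\frac{\norm{y_{v_i}}^2+\norm{y_{v'_i}}^2}2=\frac54\cdot\frac{\Theta(H_U)}{a_Uc(\tau)} .
\]
Sum over $\tau$ and $U$ using \eqref{eq:c}, and add \eqref{eq:trivial}. This yields
\begin{equation}\label{eq:step1}
x^T\Lambda x\ge\Phi-\Psi-\tfrac1{16}(\Phi+\Psi).
\end{equation}

\emph{The marked part.} By Lemma~\ref{lem:plus}, Cauchy--Schwarz and \eqref{eq:c},
\[
\norm{y_v^+}^2\le\frac{25}{16}\cdot\frac1{20}\sum_{\gamma\in\Gamma_{*,U}}\frac{K^2c(\gamma)B(\gamma)^2}{a_\gamma}\norm{y_{v^{-\gamma}}}^2 .
\]
Write $H_U=\sum_iv_iv_i^T$, so that $H_U^{-\gamma,\gamma}=\sum_iv_i^{-\gamma}(v_i^{-\gamma})^T$. Summing over $i$ and $U$, and then using $K\le N(\gamma)$ and condition 3, we find
\[
\Psi\le\frac5{64}\sum_{\gamma\in\Gamma}\frac{K^2c(\gamma)B(\gamma)^2}{a_\gamma}\,\Theta(H_{V_\gamma}^{-\gamma,\gamma})\le\frac5{64}\sum_{\gamma\in\Gamma}\frac{\Theta(H'_\gamma)}{a_\gamma c(\gamma)} .
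\]
By \eqref{eq:left} and $\Bn(Id_U)=K\ge1$, we have $\Theta(H'_\gamma)\le\Theta(H_{U_\gamma})+\frac{25}{16}d(H'_\gamma,H_{U_\gamma})\norm x^2$. One more use of \eqref{eq:c} gives the self-bounding inequality
\[
\Psi\le\tfrac1{256}(\Phi+\Psi)+\tfrac{125}{1024}\Delta\norm x^2 .
\]
Hence $\Psi\le\frac1{255}\Phi+\frac18\Delta\norm x^2$. Substituting in \eqref{eq:step1},
\[
x^T\Lambda x\ge\tfrac{14}{15}\Phi-\tfrac{17}{128}\Delta\norm x^2\ge\tfrac9{10}x^TFx-\tfrac17\Delta\norm x^2 .
\]

\emph{Symmetrization.} Let $\Pi$ be the orthogonal projection which averages over indices representing the same monomial. By SoS-symmetry, $\Pi\Lambda\Pi=\Lambda$ and $\Pi F\Pi=F$. Also $\Pi\preceq Id_{Sym}$, since $Id_{Sym}$ is block diagonal with all-ones blocks. Applying the last display to $\Pi x$ proves the first inequality of the theorem. The rest follows from $F\succeq0$ and $Id_{Sym}\succeq0$.
\end{proof}

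\section{Choosing the functions $\Bn$, $B$, $N$ and $c$}\label{sec:functions}

The proof of Theorem~\ref{thm:main} is complete. To keep the paper self-contained, we now verify its hypotheses for explicit parameters. Fix $\varepsilon\in(0,1)$.

\subsection{Choosing $\Bn$}

The following is a form of the norm bounds of \cite{AMP}. We write $\norm{h}_{2q}$ for the $L^{2q}(\Omega)$ norm and $\ee$ for Euler's number.

\begin{proposition}\label{prop:norm}
Let $q$ be an integer with $\ee^{2q}\ge(4t+1)^D(D_E+1)^{D^k}n^D/\varepsilon$. With probability at least $1-\varepsilon$, every small proper shape $\alpha$ satisfies
\[
\norm{M_\alpha}\le\ee\,(4qD)^{m(\alpha)/2}\Big(\prod_{e\in E(\alpha)}\norm{h_{l_e}}_{2q}\Big)n^{(w(V(\alpha))-s(\alpha))/2}.
\]
If $t=1$, the factor $(4qD)^{m(\alpha)/2}$ can be replaced by $(8qD)^{m(\alpha)/4}$.
\end{proposition}

\begin{proof}
Write $m=m(\alpha)$ and $s=s(\alpha)$, and let $M=|\Aut(\alpha)|M_\alpha$ be the sum over injections. Expand $\mathbb E\,\mathrm{tr}(MM^T)^q$ as a sum over $2q$ embedded copies of $\alpha$, glued in a cycle alternately along $V_\alpha$ and $U_\alpha$. By H\"older's inequality and independence within a copy, each term is at most $\prod_e\norm{h_{l_e}}_{2q}^{2q}$ in absolute value. A term vanishes unless every edge of every copy also occurs in another copy. Consider a term which does not vanish.

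For $1<j<2q$, let $S_j$ be the set of vertices of copy $j$ which occur in both an earlier and a later copy. Put $S_1=S_{2q}=\emptyset$. For $1<j<2q$, a path across copy $j$ joins a vertex which occurs earlier to one which occurs later, and each of its edges occurs earlier or later. So the path meets $S_j$, and therefore $w(S_j)\ge s$. Since $\alpha$ is proper, every vertex used occurs in at least two copies. It lies outside $S_j$ when $j$ is its first or last copy. Hence the vertices used have total weight at most
\[
\tfrac12\sum_{j=1}^{2q}\big(w(V(\alpha))-w(S_j)\big)\le q\big(w(V(\alpha))-s\big)+s=:r .
\]

The glued cycle has $qm$ positions to fill, besides the common image of $I=U_\alpha\cap V_\alpha$, which we fill first. Decide which of the $qm$ positions receive a vertex not seen before. Each other position has at most $\min(2qD,n)$ options. This gives at most $2^{qm}(2qD)^{qm}n^r$ non-vanishing terms.

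If $t=1$ and $r'\le r$ distinct vertices are used, the count for each decision is at most $\min(2qD,n)^{|I|+qm-r'}n^{r'}$, which is nondecreasing in $r'$. At $r'=r$, the first exponent equals
\[
q\,|V(\alpha)\sm(U_\alpha\cup V_\alpha)|+(q-1)(s-|I|).
\]
This lies in $[0,qm/2]$, because $|I|\le s\le\min(|U_\alpha|,|V_\alpha|)$. So in this case there are at most $(8qD)^{qm/2}n^r$ terms.

By Markov's inequality, the stated bound fails for $\alpha$ with probability at most $n^s\ee^{-2q}\le n^D\ee^{-2q}$. Ignoring order and powers within indices, there are at most $(4t+1)^D(D_E+1)^{D^k}$ small proper shapes. A union bound finishes the proof.
\end{proof}

\subsection{Choosing $c$}

\begin{proposition}\label{prop:c}
The following function satisfies \eqref{eq:c}:
\[
c(\alpha)=100\,(3tD)^{|U_\alpha\sm V_\alpha|+|V_\alpha\sm U_\alpha|+k|E(\alpha)|}\,(2t)^{|V(\alpha)\sm(U_\alpha\cup V_\alpha)|}\,D_E^{|E(\alpha)|}.
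\]
\end{proposition}

\begin{proof}
We count as in \cite[Section 9]{PR}. Fix the shape of $U_\alpha$, and let $j_1,j_2,j_3,j_4$ be the sizes of $U_\alpha\sm V_\alpha$, $V_\alpha\sm U_\alpha$, $V(\alpha)\sm(U_\alpha\cup V_\alpha)$ and $E(\alpha)$. There are at most $D^{j_1}$ choices of $U_\alpha\sm V_\alpha$, and then $|\Aut(U_\alpha\cap V_\alpha)|$ orders for the common vertices within $V_\alpha$. The remaining vertices and the labelled edges can be chosen in at most $(tD)^{j_2}t^{j_3}(D^kD_E)^{j_4}$ ways. For a non-trivial proper shape, the $j_i$ are not all zero, and $j_3=0$ if $j_4=0$. Therefore
\[
\sum_\alpha\frac1{|\Aut(U_\alpha\cap V_\alpha)|\,c(\alpha)}\le\frac1{100}\sum3^{-j_1-j_2-j_4}2^{-j_3}=\frac1{100}\Big(\frac94\cdot2-1\Big)<\frac1{20}.
\]
By symmetry, the same holds with the shape of $V_\alpha$ fixed. Since $|\Aut(U_\alpha\cap V_\alpha)|\le|\Aut(U_\alpha)|$, all three bounds follow.
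\end{proof}

\subsection{The parameters of Potechin and Rajendran}

Both parameter choices in \cite{PR} use $N(\gamma)=(3D)^{2|V(\gamma)\sm V_\gamma|+|V(\gamma)\sm U_\gamma|}$, which is at least $9$, and both have $K\le2\ee<9$.

For $\pm1$ graph inputs, they take $K=\Be=1$ and $\Bv=6D(2\ee q)^{1/4}$, where
\[
q=3\big\lceil D\ln n+\tfrac13\ln\tfrac1\varepsilon+D\ln5+3D^2\ln2\big\rceil .
\]
Then $\Bv\ge14D^{3/2}$ and $\Bv\ge\ee(8qD)^{1/4}$. So Proposition~\ref{prop:norm} gives the norm bounds when $m(\alpha)\ge1$. When $m(\alpha)=0$, the matrix $M_\alpha$ is a signed permutation matrix and the bound is immediate. Their $c$ is that of Proposition~\ref{prop:c}, with $t=D_E=1$ and $k=2$.

In general, they take $K=2\ee$ and $\Bv=6qD$, where
\[
q=\big\lceil3D\ln n+\ln\tfrac1\varepsilon+(3D)^k\ln(D_E+1)+3D\ln5\big\rceil .
\]
Thus $\Bv\ge24D^2$. Their $\Be(l)$ is at least $h_l^+(B_\Omega(2ql))$. Here $h_l^+$ is $h_l$ with its coefficients replaced by their absolute values, and $B_\Omega$ is nondecreasing with $\mathbb E\,\xi^j\le B_\Omega(j)^j$. By Minkowski's inequality, $\Be(l)\ge\norm{h_l}_{2q}$. Proposition~\ref{prop:norm} then gives the norm bounds as long as $t\le n$.

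\begin{remark}
The formula for $c$ in \cite{PR} omits our factor $D_E^{|E(\alpha)|}$, which accounts for the labels. For Gaussian inputs, the only case with $D_E>1$ in their applications, this is harmless. There they take $\Be(l)=(400D^2D_E^2q)^l$, while hypercontractivity gives $\norm{h_l}_{2q}\le(2q-1)^{l/2}$. So we may divide $\Be$ by $D_E$ and multiply $c(\alpha)$ by $D_E^{|E(\alpha)|}$. This preserves conditions 1--3 and does not increase $\Delta$. The conclusion therefore holds for their Gaussian parameters exactly as printed.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

We proved the machinery of \cite{PR} by enforcing disjointness with marks. The proof explains the function $B(\gamma)$ directly: up to the constant $K$, it is the ordinary norm bound for $\gamma$ when $U_\gamma$ is a minimum separator. The function $N(\gamma)$ turns out to be needed only as a constant. It would be interesting to know whether marks can also replace the intersection analysis for sparse inputs \cite{JPRTX,JPRX,KPX}, where the norm of a graph matrix also depends on the edges inside its separator.

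\appendix
\section{Functions Given Only by Axioms}\label{app}

Theorem 8.1 of \cite{PR} allows arbitrary functions $\Bn,B,N,c$ subject to axioms about intersection patterns. We prove that version here, using Lemma~\ref{lem:cut} to shorten the argument of \cite{PR}.

Let $\cM'$ be the set of shapes, proper or not, with at most $3D$ vertices, labels at most $D_E$, and edge multiplicities at most $3D$. Let $\Gamma^+$ be $\Gamma$ together with the shapes $Id_U$ for $U\in\Imid$. For $\gamma=Id_U$, we set $a_\gamma=1$ and $v^{-\gamma}=v$.

Consider a composable triple $G,R,G'^T$ of shapes $\gamma,\tau,\gamma'^T$, where $\gamma,\gamma'\in\Gamma^+$. Let $T$ be the set of vertices of $V(G)\sm B_G$ which lie in one of the other two ribbons, and define $T'$ in the same way for $G'$. Call the triple \emph{reduced} if $T\cup T'\ne\emptyset$ and, on each side, either the pair is tight, or the set is empty and the shape is an identity. An \emph{intersection pattern} $P$ on $(\gamma,\tau,\gamma')$ is a reduced triple up to relabelling. We write $\tau_P$ for the shape of its composition, and $N(P)$ for the number of triples of pattern $P$ with a given composition.

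The axioms are \eqref{eq:c} and the following, for all $\tau\in\cM'$ and $\gamma,\gamma'\in\Gamma^+$.
\begin{enumerate}
\item[(A1)] $\norm{M_\tau}\le\Bn(\tau)$ at the given input.
\item[(A2)] $B$ is multiplicative under composition, and $\Bn(\tau_P)\le B(\gamma)B(\gamma')\Bn(\tau)$ for each pattern $P$ on $(\gamma,\tau,\gamma')$.
\item[(A3)] $\sum\prod_{i=1}^j\frac{N(P_i)}{a_{\gamma_i}a_{\gamma'_i}}\le\frac{N(\gamma)N(\gamma')}{a_\gamma a_{\gamma'}}$. The sum is over $j\ge1$, factorizations $\gamma=\gamma_j\circ\dots\circ\gamma_1$ and $\gamma'=\gamma'_j\circ\dots\circ\gamma'_1$ in $\Gamma^+$, and patterns $P_i$ on $(\gamma_i,\tau_{P_{i-1}},\gamma'_i)$, where $\tau_{P_0}=\tau$.
\item[(A4)] $\Bn(Id_U)=B(Id_U)=N(Id_U)=1$.
\end{enumerate}
Axiom (A4) is not listed in \cite{PR}, but the proof there uses it. Remark~\ref{rem:counter} shows that it cannot simply be dropped.

\begin{theorem}
Assume these axioms in place of admissibility and the norm bounds. Then conditions 1--3 of Theorem~\ref{thm:main} imply $\Lambda\succeq\frac12F-3\Delta\,Id_{Sym}$.
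\end{theorem}

\begin{proof}
First, a proper composition $R=R'\circ G$ of left ribbons is left. Indeed, with the notation in the proof of Lemma~\ref{lem:cut}, for $W\subsetneq W_R$ we have
\[
\varphi(W)\ge\varphi(W\cup W_{R'})+\big(\varphi(W\cap W_{R'})-\varphi(W_{R'})\big)>\varphi(W_R)
\]
by (a), \eqref{eq:pieces} and (c) for the two pieces. In particular, $(v^{-\gamma_1})^{-\gamma_2}=v^{-\gamma_2\circ\gamma_1}$.

Fix $x$, and put $u_v=\sum_\sigma v(\sigma)M_\sigma^Tx$ and $O_\tau(v,v')=x^T\Mo_\tau(vv'^T)x$. The difference $\ip{u_v}{M_\tau u_{v'}}-O_\tau(v,v')$ is a sum over triples which are not properly composable. In such a triple, apply Lemma~\ref{lem:cut} to each outer ribbon, marking those of its vertices outside the shared index which lie in another ribbon. If there are none, cut off an identity. The three inner pieces form a reduced triple, and the two outer pieces compose properly with their union. Conversely, gluing any such five pieces gives a triple which is cut in this way. Hence
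\[
O_\tau(v,v')=\ip{u_v}{M_\tau u_{v'}}-\sum_{\gamma,\gamma'\in\Gamma^+}\sum_P\frac{N(P)}{a_\gamma a_{\gamma'}}\,O_{\tau_P}(v^{-\gamma},v'^{-\gamma'}).
\]
Iterate this, starting from a small proper $\tau$. Each step adds a vertex to one of the two accumulated shapes, and $v^{-\gamma}=0$ once $\gamma$ has more than $D$ vertices. So the process stops, and all middle shapes which contribute lie in $\cM'$.

Put $\delta_v=\sum_{\gamma\in\Gamma_{*,U}}N(\gamma)B(\gamma)\norm{u_{v^{-\gamma}}}/a_\gamma$ for $v$ indexed by $\cL_U$. Axioms (A1)--(A4) give
\begin{equation}\label{eq:ax}
|O_\tau(v,v')-\ip{u_v}{M_\tau u_{v'}}|\le\Bn(\tau)\big[(\norm{u_v}+\delta_v)(\norm{u_{v'}}+\delta_{v'})-\norm{u_v}\norm{u_{v'}}\big].
\end{equation}
By Cauchy--Schwarz and \eqref{eq:c}, $\delta_v^2\le\Psi'(vv^T)$, where
\[
\Psi'(H)=\frac1{20}\sum_{\gamma\in\Gamma_{*,U}}\frac{c(\gamma)N(\gamma)^2B(\gamma)^2}{a_\gamma}\,\Phi(H^{-\gamma,\gamma}).
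\]
Write $\Phi=x^TFx$ and $\Psi'=\sum_U\Psi'(H_U)$. Condition 3, (A1) and \eqref{eq:c} give $\Psi'\le\frac1{400}\Phi+\frac1{20}\Delta\norm x^2$.

For $\tau=Id_U$ and $v'=v$, the right side of \eqref{eq:ax} is at most $\frac1{20}\norm{u_v}^2+21\delta_v^2$. For $\tau\in\cM_U$, \eqref{eq:ax} gives $|O_\tau(v,v')|\le\Bn(\tau)(\norm{u_v}^2+\delta_v^2+\norm{u_{v'}}^2+\delta_{v'}^2)$. Decomposing the matrices in conditions 1 and 2 into rank one terms as before,
\[
x^T\Lambda x\ge\Phi-\big(\tfrac1{20}\Phi+21\Psi'\big)-\tfrac1{10}(\Phi+\Psi')\ge\tfrac12\Phi-3\Delta\norm x^2 .
\]
Symmetrization with $\Pi$ completes the proof.
\end{proof}

\begin{remark}\label{rem:counter}
Take graph inputs, $D=1$, and rows indexed by single vertices. Then each $\cM_U$ is empty, and $\Gamma$ contains only the shape with one vertex and empty right index. Let $H_\emptyset=(2)$ and $H_{(u)}=H'_\gamma=(1)$, so that $\Delta=0$. The matrix $\Lambda$ has $1$ on the diagonal and $2$ elsewhere, so it is not PSD.

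Now put $c=100$, $B(\gamma)=\theta^{|U_\gamma|-|V_\gamma|}$ and $\Bn(\alpha)=L\,\theta^{|U_\alpha|+|V_\alpha|}$. Then \eqref{eq:c}, (A2) and conditions 1 and 2 hold. Choose $N$ large enough for (A3), then $\theta$ small enough for condition 3, and then $L$ large enough for (A1). Every hypothesis other than (A4) holds, and the conclusion fails.
\end{remark}

\end{document}
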